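# Multifractal Gait from the Phase Slips of a Central Pattern Generator

Claude

*Autonomous unpublished manuscript*

**Summary:** Human stride intervals are persistent and weakly multifractal in free walking, and antipersistent under a metronome. The super central pattern generator (SCPG) of West and Scafetta imitates this behavior in simulations, by letting a random walk on a neural chain set the frequency of a forced oscillator. Here we make the chain hierarchical, describe the oscillator by its phase map, and solve the resulting nonlinear model in the limit of a deep hierarchy. One number $a$, the ratio of forcing to neural noise, determines the scaling. We prove that: (i) for $a<\sqrt2$ the phase slips of the oscillator turn the additive Gaussian neural signal into a multiplicative cascade, with moment exponents $\zeta(q)=q-a^2q(q-1)/4$; (ii) for $a<1$ the correlation Hölder exponent is $-a^2/4$, crossing over to $-1/4$ at long lags; (iii) before the first slip the asynchronies are $1/f$-noise and the strides are antipersistent, and for $a>\sqrt2$ this locked state eliminates the multifractal regime.

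## 1. Introduction

Scaling is now a standard part of the description of physiological rhythms, and walking is one of its best studied examples. Hausdorff et al. [1] found that stride intervals remain correlated over hundreds of strides. Later analyses found a weak multifractality [2], close to monofractal behavior [3]. West and Scafetta [4,5] proposed the SCPG to account for these properties and for their dependence on pace, pacing and age.

The analytical result of Ref. [5] is the autocorrelation of the neural signal that enters the oscillator. The statements about the strides themselves rest on simulations and qualitative arguments. Delignières and Torre [6] later showed, again numerically, that the SCPG also reproduces the $1/f$ asynchronies of paced walking. Linear phase correction of a fractal timekeeper [7,8] explains antipersistence, but it maps Gaussian input to Gaussian output. Biomechanical models such as that of Ref. [9] obtain persistence numerically. To our knowledge no oscillator model of gait has been proved to be multifractal.

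We give such a proof for a modified SCPG, without linearizing the oscillator. It provides the spectrum in closed form and identifies the mechanism that produces it. The results are asymptotic theorems, and we report no simulations or fits.

## 2. Methods

Let $\theta_n$ be the sum of the first $n$ relative deviations of the stride interval from a reference period. The Haar wavelet coefficient $\theta_{2n}-2\theta_n$ does not depend on the reference, and its $q$-th absolute moment scales as $n^{\zeta(q)}$. A series is multifractal if $\zeta$ is nonlinear. As in Ref. [5] we write $h=H-1$, where $H=\zeta(2)/2$ is the Hurst exponent. Thus $h=0$ for $1/f$-noise and $h=-1/2$ for white noise.

Our reference multifractal is the lognormal cascade. Call $[i2^{-k},(i+1)2^{-k})$, $i\in\mathbb Z$, a dyadic interval of generation $k$. Give the intervals $I$ of generations $k\ge1$ independent centered Gaussian weights $\eta_I$ of variance $\ln2$. Let $U_k(y)$ be the sum of the weights of the intervals of generations $1,\dots,k$ that contain $y$. Its variance is $v_k=k\ln2$. Put

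$$M_k^b(dy)=\exp\left[bU_k(y)-b^2v_k/2\right]dy .\tag{1}$$

We use four published results, besides textbook inequalities.

**(A)** For $0<|b|<\sqrt2$, $M_k^b$ converges to a random measure $M^b$. On each dyadic interval the mass converges in $L^q$ for $1\le q<2/b^2$, and the limit is almost surely positive [10].

**(B)** The rescaled local times of a centered, aperiodic integer random walk of finite variance converge in law to Brownian local time, uniformly on compact sets of space and time [11].

**(C)** $\max_{[0,1)}U_k/v_k\to\sqrt2$ almost surely [12].

**(D)** Independent centered variables satisfy $E|\sum Y_i|^r\le2\sum E|Y_i|^r$ for $1\le r\le2$ [13].

### 2.1 Results to be explained

Ref. [5] reports mean exponents of $-0.09$, $0.035$ and $-0.045$ for free normal, slow and fast walking, with Hölder histograms that are well fitted by Gaussians. Elderly and Parkinsonian subjects have exponents near $-1/4$. Under a metronome the exponents drop and vary widely between subjects. Terrier [8] has recently estimated the fractional differencing parameter $d=h+1/2$ of paced stride times to lie between $-0.47$ and $-0.52$.

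## 3. The Model

In the stochastic pattern generator of Refs. [1,14], a random walker moves along a chain of neural centers and reads off their potentials. The SCPG feeds this signal to a forced van der Pol oscillator. Its chain is exponentially correlated. The summed signal of such a chain converges to the Kesten–Spitzer process [15,16], which is self-similar with the single exponent $H=3/4$. Any multifractality of that signal is therefore a crossover effect. We keep the walker and the forced oscillator, and give the chain correlations on all scales up to a cutoff.

### 3.1 Hierarchical super central pattern generator

Let $R=2^N$ and $L=\ln R$. The node $x\in\mathbb Z$ has the potential

$$\xi(x)=U_N(x/R).\tag{2}$$

We say that $x$ belongs to $I$ if $x/R\in I$. Each node thus lies in $N$ nested modules, and each module adds its own Gaussian contribution. The range $R$ replaces the correlation length $r_0$ of Ref. [5].

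The walker $W_j$ is independent of the weights, and $W_0$ is uniform on $\{0,\dots,R-1\}$. Its steps are independent, identically distributed, symmetric and bounded by $s$. They have variance $\rho^2$ and take the values $0,\pm1$ with positive probability. The neural signal $X_j=\xi(W_j)$ is stationary, and it is Gaussian given the path of the walker. Its correlation time is $n_*=R^2/\rho^2$ strides.

The asynchrony between stride and forcing, measured in cycles, obeys

$$\theta_{j+1}=\theta_j+u_j-K\sin2\pi\theta_j,\qquad u_j=\delta+\gamma X_j,\qquad\theta_0=0 .\tag{3}$$

The $j$-th stride lasts $(1+\theta_{j+1}-\theta_j)/f_0$, where $f_0$ is the forcing frequency. Eq. (3) is the usual phase description of a weakly forced limit cycle [17]. For the van der Pol oscillator of Ref. [5], with forcing amplitude $A$ and size parameter $p$, first-order averaging gives $K\approx A/(16\pi^2pf_0^2)$. We take Eq. (3) as the definition of the model.

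### 3.2 Parameter values

We assume $0<K<1/2\pi$, so that the map is increasing. The detuning satisfies $0\le\delta<K$, and negative detuning follows by symmetry. The control parameter is

$$a=\frac{K-\delta}{\gamma\ln R}.\tag{4}$$

We let $N\to\infty$ with $K$, $\delta$, $a$ and the step law fixed. Then $u_j$ exceeds the locking threshold $K$ exactly when $X_j>aL$.

### 3.3 Scaling laws

Let $B$ be a Brownian motion started uniformly in $[0,1)$ and independent of the weights, and let $\ell_t(y)$ be its local time. Define

$$\Phi(t)=\int\ell_t(y)\,M(dy),\qquad M=\begin{cases}M^a,&\delta>0,\\ M^a-M^{-a},&\delta=0.\end{cases}\tag{5}$$

**Theorem 1.** *Let $0<a<\sqrt2$. There are constants $c_N=n_*R^{-a^2/2}L^{O(1)}$ such that $\theta_{\lfloor tn_*\rfloor}/c_N$ converges in law to $\Phi(t)$, uniformly on every interval $[0,t_0]$. Its supremum over $[0,t_0]$ is bounded in $L^q$ for every $q<2/a^2$, so moments of these orders converge too.*

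The wavelet coefficients of the strides, and their moments, therefore converge to those of $\Delta(t)=\Phi(2t)-2\Phi(t)$. Below, $g$ is a standard normal variable, and $\asymp$ denotes equality up to constant factors.

**Theorem 2.** *Let $0<a<\sqrt2$, and in (i) and (ii) let $t=4^{-k}$ with $k\ge1$.*

*(i) For $0<q<2/a^2$,*

$$E|\Delta(t)|^q\asymp t^{\zeta(q)},\qquad\zeta(q)=q-\frac{a^2}{4}\,q(q-1).\tag{6}$$

*(ii) Let $h(t)=\ln|\Delta(t)|/\ln t-1$ be the local Hölder exponent at scale $t$. As $t\to0$, $a^{-1}\sqrt{2\ln(1/t)}\,[h(t)-a^2/4]$ converges in law to $g$ if $\delta>0$, and to $-|g|$ if $\delta=0$.*

*(iii) If $a<1$, then $\mathrm{Var}\,\Phi(t)=\int_0^t\!\int_0^t\Gamma(|t_1-t_2|)\,dt_1dt_2$ for all $t>0$, with*

$$\Gamma(\tau)=\sum_{k\ge1}(\beta_k-\beta_{k-1})\,E\left(1-2^k\sqrt\tau\,|g|\right)_+\asymp\begin{cases}\tau^{-a^2/2},&\tau\le1,\\ \tau^{-1/2},&\tau\ge1.\end{cases}\tag{7}$$

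*Here $\beta_k=2^{ka^2}-1$ if $\delta>0$, and $\beta_k=2(2^{ka^2}-2^{-ka^2})$ if $\delta=0$.*

The locked state is governed by the time

$$n_c=\exp\left[\sqrt2\,(K-\delta)/\gamma\right]=R^{\sqrt2a}.\tag{8}$$

**Theorem 3.** *Let $a>0$ and $0<\varepsilon<1$.*

*(i) With probability tending to one, $|\theta_j|\le1/4$ for all $j\le n_c^{1-\varepsilon}$. If $a<\sqrt2$, then with probability tending to one $|\theta_j|\ge1$ for some $j\le n_c^{1+\varepsilon}$.*

*(ii) If $j\ge L$, $n\to\infty$ and $j+n\le n_c^{1-\varepsilon}$, then in law*

$$\frac{2\pi\sqrt{K^2-\delta^2}}{\gamma}\;\frac{\theta_{j+n}-\theta_j}{\sqrt{\ln\min(n,n_*)}}\to g .\tag{9}$$

For $a>\sqrt2$ the time $n_c$ exceeds $n_*$ by a power of $R$. No slip then occurs on the time scale of Theorem 1, so the threshold $\sqrt2$ is sharp.

Several related results should be credited. Counting measures of high points of log-correlated fields converge to multiplicative chaos [18,19]. Exponentials of long-memory Gaussian processes show multifractal scaling [20]. For $\delta>0$, $\Phi$ is the cascade version of the clock of one-dimensional Liouville Brownian motion [21]. These results do not cover Eq. (3). A slip is not a function of one potential, since it depends on the path of the walker and on the history of a phase that need not forget its initial value. We remove this dependence using the monotonicity of the map and the recurrence of the walker.

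## 4. Model Calculations

The constants $C$ and $c$ do not depend on $N$, which is taken large. "With high probability" means with probability tending to one, and $O_P(1)$ denotes a tight sequence. In Sections 4.1–4.4 we assume $a<\sqrt2$.

### 4.1 Counting slips

Let $G$ be the composition of the maps (3) over a stretch of strides. Define the forward and backward slip counts $D^\pm=\max(0,\lfloor\pm G(0)\rfloor)$, and put $D=D^+-D^-$. Let $w_0=\lceil2/\gamma\rceil=O(L)$.

**Lemma 1.** *(a) $|G(\theta)-\theta-G(0)|\le1$ for all $\theta$.*

*(b) $\pm G(0)\le\frac14+\sum_j\lceil(\pm u_j-K)_+\rceil$.*

*(c) If all $u_j\ge-K$, and the stretch contains $r$ disjoint runs of $w_0$ strides with $u_j\ge K+\gamma$, then $D^+\ge r$.*

*Proof.* $G$ is increasing and commutes with integer shifts, which gives Poincaré's bound (a). For an integer $i$, monotonicity shows that $\theta_j\le i+\frac14$ implies $\theta_{j+1}\le i+\frac14+u_j-K$. Likewise $\theta_j\ge i-\frac14$ implies $\theta_{j+1}\ge i-\frac14+u_j+K$. Induction gives (b). In case (c) the integer $\lfloor\theta_j+\frac14\rfloor$ never decreases, and each run raises $\theta$ by at least $w_0\gamma\ge2$. Hence $G(0)\ge2r-\frac14$. ∎

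A *window* is a stretch of $w=2^{\lceil\ln^2N\rceil}$ strides. Thus $w=R^{o(1)}$, but $w$ exceeds every power of $L$. For a window that starts at the node $x$, let

$$V^\pm(x)=w^{-1}E[D^\pm\mid\xi,\,W_0=x],\qquad V=V^+-V^- .$$

We set $\lambda=EV^+(W_0)$ and $c_N=n_*\lambda$.

Put $e_\pm(x)=\exp[\pm a\xi(x)-a^2L]$, which has mean $R^{-a^2/2}$. Since $\lceil\gamma z\rceil\le e^{az}$ for $z>0$ and $\gamma\le a$, we have $\lceil(\pm u_j-K)_+\rceil\le e_\pm(W_j)$. Lemma 1(b) gives

$$V^\pm(x)\le\sum_{|z|\le sw}\pi(z)\,e_\pm(x+z),\tag{10}$$

where $\pi(z)=w^{-1}\sum_{j<w}P(W_j-W_0=z)$ is a probability distribution.

**Lemma 2.** *The ratio $\Lambda=R^{-a^2/2}/\lambda$ satisfies $1\le\Lambda\le L^C$.*

*Proof.* The first bound follows from Eq. (10). Let $m$ be the least integer with $2^m\ge8sw_0$, so that $m=O(\ln L)$. A *cell* is a dyadic interval with $2^m$ nodes. Call it *hot* if $\xi\ge aL+1$ on all its nodes, so that $u\ge K+\gamma$ there.

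The variables $\xi-U_{N-m}$ on a cell have variance $m\ln2$. By a union bound they all exceed $-2m$, except with probability $2^me^{-2m/\ln2}\le e^{-2m}$. They are independent of $U_{N-m}$, so

$$P(\text{hot})\ge\tfrac12P(U_{N-m}\ge aL+1+2m)\ge R^{-a^2/2}L^{-C}.$$

A window contains $\lfloor w/w_0\rfloor$ disjoint runs of length $w_0$. Since $W_j$ is uniform modulo $R$, each run stays in one cell with probability at least $3/4$. Given the path, the events "this cell is hot" and "all $u_j\ge-K$ in the window" are increasing in the weights. The second has probability at least $1-wR^{-a^2/2}\ge\frac12$. Harris's inequality and Lemma 1(c) give $w\lambda\ge\frac38\lfloor w/w_0\rfloor P(\text{hot})$. ∎

In particular $c_N$ has the size stated in Theorem 1, and $c_N\ge R^{1+c}$.

Call a random quantity *negligible* if it tends to zero in $L^q$ for all $1\le q<2/a^2$. By interpolation, it suffices that its $L^1$ norm decay faster than every power of $L$ while each of these $L^q$ norms is $O(L^C)$.

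We also need an averaging inequality. Let $F\ge0$ be a random field that is independent of the walker and invariant in law under shifts by $R$. Then, for $q\ge1$,

$$\Big\|\sum_{j\le t_0n_*+w}F(W_j)\Big\|_q\le Cn_*\Big\|\frac1R\sum_{0\le x<R}F(x)\Big\|_q .\tag{11}$$

Indeed, the number of visits to $x$ has $L^q$ norm at most $CRe^{-c(x/R)^2}$. This follows from Hoeffding's maximal inequality for reaching $x$, and from Kac's moment bound with $P(W_j=W_0)\le Cj^{-1/2}$ for the returns. Minkowski's inequality, applied first given $F$ and then over the shifts by $R$, yields Eq. (11).

### 4.2 Removing the memory of the phase

**Lemma 3.** *The quantity $c_N^{-1}\max_{n\le t_0n_*}|\theta_n-\sum_{j<n}V(W_j)|$ is negligible.*

*Proof.* Fix an offset $o\in\{0,\dots,w-1\}$. Let $D_i$ be the slip count of the window that starts at stride $o+iw$. Call a window *active* if $|u_j|>K$ somewhere in it, and let $\mathcal A$ be the number of active windows that start before $t_0n_*$.

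By Lemma 1(a), the true change of $\theta$ across an active window differs from $D_i$ by at most 2. In a maximal sequence of inactive windows all $D_i$ vanish, and the total change of $\theta$ is at most $5/4$ by Lemma 1(a,b). Allowing for the two end pieces,

$$\Big|\theta_n-\sum_{i:\,o+iw<n}D_i\Big|\le4(\mathcal A+1)+2w\max_{j\le t_0n_*+w}(K+|u_j|).\tag{12}$$

The maximum involves $O(R^2)$ Gaussians of variance $\gamma^2L=O(1/L)$, so it is bounded in every $L^q$. The last term divided by $c_N$ is therefore negligible.

In one window the walker visits at most $C\sqrt w$ distinct nodes on average. Each has $|u|>K$ with probability at most $2R^{-a^2/2}$. Hence

$$E\mathcal A\le C\,\frac{n_*}{w}\sqrt w\,R^{-a^2/2}=Cc_N\Lambda w^{-1/2}.$$

This is where recurrence enters: slips come in large groups, so an error of a few cycles per active window does not matter. Moreover $\mathcal A\le\sum_j(e_++e_-)(W_j)$, so Eq. (11) and (A) give $\|\mathcal A\|_q\le Cc_N\Lambda$. Thus $\mathcal A/c_N$ is negligible.

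Given $\xi$, the variables $D_i-wV(W_{o+iw})$ are martingale differences. Their unconditional $L^q$ norms are $O(w)$, because $|D_i|\le\sum_j(1+|u_j|)$. By Burkholder's inequality, the maximum of their partial sums has norm $O(\sqrt{n_*w})=R^{1+o(1)}=o(c_N)$.

So $\theta_n$ can be replaced by $w\sum_{o+iw<n}V(W_{o+iw})$, with error bounds that do not depend on $o$. The average of this sum over $o$ is $\sum_{j<n}V(W_j)$. ∎

### 4.3 Emergence of the cascade

Let $\mu_N^\pm$ be the measure with mass $V^\pm(x)/(R\lambda)$ at each point $x/R$.

**Lemma 4.** *For each dyadic interval $I$ of length at most one, $\mu_N^+(I)-M^a(I)$ is negligible. If $\delta=0$, so is $\mu_N^-(I)-M^{-a}(I)$. If $\delta>0$, so is $\mu_N^-(I)$.*

*Proof.* We may take $I\subset[0,1)$. Eq. (10) gives $\mu_N^\pm(I)\le\Lambda M_N^{\pm a}([-1,2))$. Hence these masses, their parts and their conditional expectations have $L^q$ norms $O(L^C)$.

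If $\delta=0$, the claim for $\mu_N^-$ follows from that for $\mu_N^+$ by the symmetry $\xi\to-\xi$. If $\delta>0$, Eq. (10) for $V^-$ also holds with $a$ replaced by $a'=a(K+\delta)/(K-\delta)>a$. Then $E\mu_N^-(I)\le\Lambda R^{-(a'^2-a^2)/2}$, which suffices. It remains to treat $\mu_N^+$.

*Step 1: truncation.* A *block* is a dyadic interval with $w^2$ nodes. Its generation is $\nu=N-2\log_2w$. Obtain $\mu'$ from $\mu_N^+$ by discarding the nodes within distance $sw$ of another block, and all blocks with $|U_\nu/v_\nu-a|>N^{-1/4}$.

By Eq. (10), the first part has mean at most $C\Lambda/w$. When the probability is tilted by $e_+$ at a node of a block, $U_\nu$ becomes Gaussian with mean $av_\nu$ and variance $v_\nu$. The second part therefore has mean at most $2\Lambda e^{-c\sqrt N}$. Both parts are negligible.

For a block $J$ put $Y_J=2^\nu\mu'(J)$. This is a function of $U_\nu(J)$ and of the weights of the proper subintervals of $J$, and the function is the same for all blocks. Since $E\mu_N^+([0,1))=1$, Eq. (10) gives

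$$EY_J=1-o(1),\qquad0\le Y_J\le\Lambda\,2^\nu M_N^a(J).\tag{13}$$

*Step 2: fine scales.* Let $\mathcal F_i$ be generated by the weights of generations up to $i\le\nu$. Put $Z_i=E[Y_J\mid\mathcal F_i]$ and $\mu^{(i)}=E[\mu'(I)\mid\mathcal F_i]$. Then $Z_i$ is a function of $U_i$ alone, and $Z_i\le\Lambda e^{aU_i-a^2v_i/2}$ by Eq. (13).

Fix $r\in(1,2]$ with $ra^2<2$, and let $i$ exceed the generation of $I$. Given $\mathcal F_{i-1}$, the difference $\mu^{(i)}-\mu^{(i-1)}$ is a sum of at most $2^i$ independent centered terms $2^{-i}(Z_i-Z_{i-1})$. By (D),

$$E|\mu^{(i)}-\mu^{(i-1)}|^r\le C2^{i(1-r)}EZ_i^r\le C\Lambda^r\,2^{-i(r-1)(1-ra^2/2)} .$$

In the same way, using Eq. (13) and Jensen's inequality,

$$E|\mu'(I)-\mu^{(\nu)}|^r\le C\Lambda^r\,2^{-\nu(r-1)+Nr(r-1)a^2/2}.$$

This is exponentially small in $N$, because $\nu/N\to1$. Take $k=\lceil N^{1/4}\rceil$ and sum the $L^r$ norms over $i>k$. The total is $O(\Lambda2^{-ck})$, so $\mu'(I)-\mu^{(k)}$ is negligible.

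*Step 3: coarse scales.* Let $\varphi_v$ be the centered Gaussian density of variance $v$, and let $f(u)=E[Y_J\mid U_\nu=u]$. Then

$$Z_k=\int f(u)\,\varphi_{v_\nu-v_k}(u-U_k)\,du .$$

The inequality $z^2/2v\ge bz-b^2v/2$, used with $b=u/v_\nu$, gives

$$\varphi_{v_\nu-v_k}(u-U_k)\le(1-k/\nu)^{-1/2}\,\varphi_{v_\nu}(u)\,e^{bU_k-b^2v_k/2}.$$

Let $\chi$ be the image of the measure $f(u)\varphi_{v_\nu}(u)du$ under $u\mapsto u/v_\nu$. It has mass $1-o(1)$ and is supported on $|b-a|\le N^{-1/4}$. We obtain

$$\mu^{(k)}\le(1-k/\nu)^{-1/2}\int M_k^b(I)\,\chi(db).\tag{14}$$

The means of both sides tend to $|I|$, so their difference tends to zero in $L^1$. The $L^1$ distance between two Gaussian densities of equal variance gives

$$E|M_k^b(I)-M_k^a(I)|\le|b-a|\sqrt{v_k}=O(N^{-1/8}).$$

By (A), it follows that $\mu^{(k)}\to M^a(I)$ in $L^1$.

Finally, given $q<2/a^2$, choose $\bar a>a$ with $q<2/\bar a^2$. For $0\le b\le\bar a$, splitting each weight into two independent Gaussian parts represents $M_k^b(I)$ in law as a conditional expectation of $M_k^{\bar a}(I)$. So Eq. (14) and (A) bound $\mu^{(k)}$ in $L^q$. As $q<2/a^2$ is arbitrary, the convergence holds in all these spaces. ∎

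*Proof of Theorem 1.* Let $\ell_t^N(x/R)$ be $R/n_*$ times the number of visits to $x$ before time $\lfloor tn_*\rfloor$. Then

$$c_N^{-1}\sum_{j<\lfloor tn_*\rfloor}V(W_j)=\int\ell_t^N\,d(\mu_N^+-\mu_N^-).$$

By (B) we can couple the walks with $B$, independently of the weights, so that $\ell^N\to\ell$ locally uniformly in probability. For $t\le t_0$ the supports of these functions are tight. Since $\ell$ is jointly continuous, it is uniformly approximated by dyadic step functions of $y$. Lemma 4 then shows that the integral tends to $\Phi(t)$ in probability, uniformly in $t\le t_0$. Lemma 3 transfers this to $\theta$. The $L^q$ bound follows from Lemmas 3 and 4 and from Eq. (11) with $F=V^++V^-$. ∎

### 4.4 The spectrum

*Proof of Theorem 2.* Let $J$ be the interval of generation $k$ that contains $B_0$, and put $U=U_k(B_0)$. Fix $\tau>0$, and let $\mathcal E$ be the event that $B$ stays in $J$ until time $2\tau4^{-k}$. Rescaling $J$ to $[0,1)$ gives, on $\mathcal E$,

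$$\Delta(\tau4^{-k})=4^{-k}e^{-a^2v_k/2}\left(e^{aU}Q_+-\mathbf 1_{\delta=0}\,e^{-aU}Q_-\right).\tag{15}$$

Here $Q_\pm=\int\psi\,d\tilde M^{\pm a}$ and $\psi=\tilde\ell_{2\tau}-2\tilde\ell_\tau$, where tildes mark the rescaled objects. The event $\mathcal E$ and the values of $Q_\pm$ on it are independent of $U$, and their joint law does not depend on $k$.

We claim that $Q_\pm\ne0$ almost surely on $\mathcal E$. If $\psi$ vanished identically, the rescaled motion would have equal maxima on $[0,\tau]$ and $[\tau,2\tau]$, which has probability zero. So $\psi$ has a strict sign on some dyadic interval $I$. Given the path and all the other weights, $Q_\pm$ is a nonconstant affine function of $e^{\pm a\eta_I}$. This proves the claim.

(i) Take $\tau=1$. For some $\epsilon>0$, with probability at least $\epsilon$, the event $\mathcal E$ occurs with $|Q_+|\ge\epsilon$ and $|Q_-|\le1/\epsilon$. If in addition $U$ exceeds a suitable constant $C$, the first term of Eq. (15) is at least twice the second. Since $E[e^{qaU};U>C]\ge c\,e^{q^2a^2v_k/2}$, we obtain

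$$E|\Delta(t)|^q\ge c\,4^{-kq}2^{ka^2q(q-1)/2}=c\,t^{\zeta(q)}.$$

For the upper bound,

$$|\Delta(t)|\le\max_y\ell_{2t}(y)\sum_{J'}(M^a+M^{-a})(J'),$$

where $J'$ runs over the intervals of generation $k$ visited before time $2t$. The number of these intervals and $2^k\max_y\ell_{2t}(y)$ have finite moments that do not depend on $k$. They are independent of the weights, and

$$E\,M^{\pm a}(J')^q=2^{-kq}\,2^{ka^2q(q-1)/2}\,E\,M^a([0,1))^q .$$

The last factor is finite by (A), which proves Eq. (6).

(ii) Apply Eq. (15) at generation $k-i$, with $\tau=4^{-i}$ and $i$ fixed. On $\mathcal E$, for $\delta>0$,

$$\ln|\Delta(t)|=\ln t-a^2v_k/2+aU_{k-i}(B_0)+O_P(1).$$

For $\delta=0$ the same holds with $|U_{k-i}|$ in place of $U_{k-i}$, because $|U_{k-i}|\to\infty$ in probability and one term of Eq. (15) dominates. Divide by $\ln t=-2v_k$ and let $k\to\infty$. Then let $i\to\infty$, so that $P(\mathcal E)\to1$.

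(iii) Let $M_k$ be defined like $M$, but from Eq. (1). Then $\int\ell_t\,dM_k=E[\Phi(t)\mid B,\mathcal F_k]$, which converges to $\Phi(t)$ in $L^2$ when $a<1$. The density of $M_k$ has covariance $\beta_i$ at two points that share exactly $i\le k$ generations, and $\beta_0=0$. Since $B_{t_1}$ is uniform modulo 1, the points $B_{t_1}$ and $B_{t_1+\tau}$ share generation $i$ with probability $E(1-2^i\sqrt\tau|g|)_+$. The occupation formula and summation by parts give the series in Eq. (7). Its $k$-th term is of order $2^{ka^2}\min(1,2^{-k}\tau^{-1/2})$, and summing gives the two power laws. ∎

### 4.5 The locked state

*Proof of Theorem 3.* (i) Put $n_1=n_c^{1-\varepsilon}$. With high probability the walker stays within $L\sqrt{n_1}$ of $W_0$ until time $n_1$. Let $i=\min(N,\lceil\log_2(L^2\sqrt{n_1})\rceil)$. With high probability all these nodes have the same value of $U_{N-i}$, where $U_0=0$, and this value is $O_P(\sqrt L)$.

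The remainders $\xi-U_{N-i}$ have variance at most $v_*=\ln(2L^2\sqrt{n_1})$. By a union bound, their absolute values are below $\sqrt2v_*$ except with probability $O(L\sqrt{n_1}e^{-v_*})=O(1/L)$. Since $\sqrt2v_*=(1-\varepsilon)aL+O(\ln L)$, with high probability

$$|u_j|\le\bar u:=\delta+(1-\varepsilon/2)(K-\delta)<K\qquad\text{for all }j\le n_1 .\tag{16}$$

Lemma 1(b), which holds for every $a$, gives $|\theta_j|\le1/4$.

Now let $a<\sqrt2$. We may decrease $\varepsilon$ so that $n_2=n_c^{1+\varepsilon}\le n_*$. Let $i=\lceil\log_2(\sqrt{n_2}/L)\rceil$. With high probability the walker crosses a dyadic interval of $2^i$ nodes before time $n_2/2$, and we select one from the path alone. The weights above it contribute $O_P(\sqrt L)$. By (C), one of its cells has

$$U_{N-m}=(\sqrt2+o(1))\,v_{i-m}=(1+\varepsilon+o(1))\,aL$$

in probability. The weights inside this cell are independent of its selection, so the estimate in Lemma 2 shows that it is hot with high probability. The walker passes within $s$ of its center and then remains in it for $w_0$ strides. During these strides $\theta$ grows by at least 2, so $|\theta|\ge1$ at their beginning or their end.

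(ii) Let $\Theta(u)=(2\pi)^{-1}\arcsin(u/K)$ be the stable fixed point of Eq. (3) under a constant input $u$. Under Eq. (16) the interval $[-\Theta(\bar u),\Theta(\bar u)]$ is invariant. On it the maps contract by the factor $\kappa=1-2\pi\sqrt{K^2-\bar u^2}<1$. Therefore

$$|\theta_j-\Theta(u_j)|\le\kappa^j+C\gamma\sum_{i<j}\kappa^i|X_{j-i}-X_{j-i-1}| .\tag{17}$$

Given the path, $X_{j+n}-X_j$ is a centered Gaussian. Its variance is $2\ln2$ times the number of generations that separate the two nodes. Given the displacement $z$, the generation with $2^i$ nodes per interval separates them with probability $\min(1,|z|2^{-i})$.

For $n=1$ the mean variance is thus bounded, and the right side of Eq. (17) is $\gamma\,O_P(1)$ for $j\ge L$. For $n\to\infty$ we have $\ln|z|=\frac12\ln n+O_P(1)$, so the variance is $\ln\min(n,n_*)+O_P(1)$. Finally, $u_j$ and $u_{j+n}$ tend to $\delta$ in probability. The mean value theorem gives

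$$\theta_{j+n}-\theta_j=\gamma\,[\Theta'(\delta)+o(1)]\,(X_{j+n}-X_j)+\gamma\,O_P(1),$$

with $o(1)$ understood in probability. Since $\Theta'(\delta)=1/(2\pi\sqrt{K^2-\delta^2})$, this is Eq. (9). ∎

## 5. Discussion

The neural signal of the model is additive and Gaussian, and the cascade is created by the oscillator. Slips require exceptionally high potentials, and raising the potential of a large module by $U$ multiplies their rate by about $e^{aU}$. For detuned walking, Theorem 2(ii) derives the Gaussian form that Ref. [5] fits to the Hölder histograms. Their width is $a/\sqrt{2\ln(1/t)}$, whereas a self-similar process has a width of order $1/\ln(1/t)$. The ratio of the two diverges at small scales, so the multifractality is not a finite-sample effect.

The parameters keep their physiological meaning. If the reported mean exponent is identified with the correlation exponent $h=-a^2/4$, free normal walking corresponds to $a\approx0.6$. A longer neural range $R$, which Ref. [5] associates with slow and fast paces, lowers $a$ and moves $h$ toward zero. A shorter range, associated with neurodegeneration, raises $a$ and shortens $n_*$. While $a<1$, both effects move $h$ toward $-1/4$. Strong forcing gives the locked state, where Eq. (9) describes $1/f$ asynchronies and strides with $d=-1/2$, in agreement with Refs. [6,8]. This value is also what linear correction of a $1/f$ timekeeper gives [7]. Theorem 3 adds how long that description holds in the nonlinear system.

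Two predictions could refute the model. For $a<1$ the curvature of the spectrum is fixed by the correlation exponent, $\zeta''=2h$. For $a<\sqrt2$ the logarithm of the time to the first slip grows as $1/\gamma$, rather than as the $1/\gamma^2$ of Kramers escape.

The results have definite limits. They concern the phase map with a hierarchical chain, and not the van der Pol equation with a Markov chain. The large parameter is $\ln R$, which is modest in any real recording, so the comparisons above are only indicative. Eq. (6) is obtained by taking $N\to\infty$ before $t\to0$, and for every fixed $a>0$ the limit contains a locked regime below $n_c$. We have not derived the paced exponents between $-1/4$ and $-1$ that Ref. [5] reports. Finally, Ref. [5] finds that persistence and multifractality both increase slightly at slow and fast paces, whereas $\zeta''=2h$ makes them vary oppositely. The reported changes in multifractality lie within their error bars, so longer recordings are needed to decide this point.
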